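\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Multi-vortex traveling waves]{A short construction of the Adler-Moser traveling waves of the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\geq1$, we construct slow traveling waves of the planar Gross-Pitaevskii equation with $N(N+1)/2$ pairs of degree $\pm1$ vortices, placed at the roots of an Adler-Moser polynomial and at their mirror images. For $N\leq34$ this is a theorem of Liu and Wei. Our proof uses no computer verification, no linearized Darboux transformations and no weighted norms. A gauge condition turns the linearized equation into a compact perturbation of $\Delta-2$, and a parity argument gives the nondegeneracy of the vortex configuration.
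\end{abstract}

\maketitle

\section{Introduction}

We study traveling waves of the Gross-Pitaevskii equation
\[
i\partial_t\Phi=\Delta\Phi+(1-|\Phi|^2)\Phi\quad\text{in }\R^2,
\]
a basic model for condensates and superfluids. A function $\Phi=U(x,y-\ep t)$ is a solution when
\begin{equation}\label{TW}
E(U):=\Delta U+i\ep\partial_yU+(1-|U|^2)U=0\quad\text{in }\R^2.
\end{equation}
We write $z=x+iy$ and look for solutions that tend to $1$ at infinity and have finite energy, that is, $\nabla U$ and $1-|U|^2$ are in $L^2$. At $\ep=0$, \eqref{TW} is the Ginzburg-Landau equation. Its vortices of degree $\pm1$ are
\[
v_\pm=S(r)e^{\pm i\theta},\qquad S(0)=0,\quad S'>0,\quad S(+\infty)=1.
\]

\medskip

The study of \eqref{TW} goes back to Jones and Roberts \cite{JR}. Bethuel and Saut \cite{BS} found solutions with one pair of vortices for small $\ep$ by a variational method. For the whole subsonic range $0<\ep<\sqrt2$ we refer to \cite{GLQW}. Branches with more vortices were observed numerically by Chiron and Scheid \cite{CS}.

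Liu and Wei \cite{LW} discovered that the Adler-Moser polynomials produce solutions with $N(N+1)/2$ pairs of vortices. They need the roots of the polynomial to be simple, which they checked by computer for $N\leq34$ and conjectured for all $N$. They obtain the nondegeneracy of the configuration by linearizing a chain of Darboux transformations, and they glue the vortices in weighted norms, following \cite{LinW}. Chiron and Pacherie \cite{CP} later showed that the transport term needs considerable care in such norms, and gave a detailed construction for one pair.

\medskip

In this paper we give a short proof of the theorem of Liu and Wei, valid for all $N$.

\begin{theorem}\label{main}
Let $N\geq1$ and $n=N(N+1)/2$. Let $p_1,\dots,p_n$ be the roots of the Adler-Moser polynomial $A_N$ defined in Section \ref{AM}, and let $q_k=-\bar p_k$. These $2n$ points are distinct. There exist $\ep_0,C>0$ such that, for all $\ep\in(0,\ep_0)$, equation \eqref{TW} has a smooth solution $U_\ep$ of finite energy, tending to $1$ at infinity, with
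\[
\sup_{z\in\R^2}\Big|U_\ep(z)-\prod_{k=1}^{n}v_+(z-\ep^{-1}p_k)\,v_-(z-\ep^{-1}q_k)\Big|\leq C\ep^{1/3}.
\]
\end{theorem}

\begin{remark}\label{scale}
The symmetric Adler-Moser polynomials of \cite{LW} depend on a real parameter $\mu$, which only dilates the roots. Its value is dictated by the speed, and for \eqref{TW} it is $\mu=-2$. For $N=1$ this puts $v_\pm$ at $\pm\ep^{-1}$, in agreement with \cite[Theorem 1.1]{CP}. The arXiv version of \cite{LW} sets $\mu=1$, and its statement has to be read with this constant corrected. If one keeps $\mu=1$, the roots are $-p_k/2$, and the corresponding solution is $U_{2\ep}(-z)$, of speed $-2\ep$.
\end{remark}

\begin{remark}
Up to scaling, $A_N$ is the Umemura polynomial of the third Painlev\'e equation with parameter $1/2$, as the Wronskian formula of Kajiwara and Masuda \cite{KM} shows. The relation between the two families is also noted in \cite{YY}. The simplicity of the roots can therefore be deduced from the work of Amdeberhan \cite{Amd} or of Clarkson, Law and Lin \cite{CLL}. We give a direct proof instead.
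\end{remark}

Like \cite{LW}, we use a finite dimensional reduction in a symmetric class. The main simplification is in the gluing. The usual difficulty is that the linearized equation has no mass in the direction of the phase. We write
\[
U=e^{i\phi}(u+w),
\]
where $u$ is the product of the vortices, and treat both $w$ and $\nabla\phi$ as unknowns. The redundancy is removed by the condition $\Delta\phi+2\operatorname{Im}(\bar uw)=0$. The resulting system is polynomial, and its linear part is $\Delta-2$ plus terms that decay away from the vortices. It can be solved in an ordinary Sobolev space, with the transport term as a perturbation. Splitting off a phase is familiar from \cite{DKM,Ger}, and our condition is modeled on the gauge used for magnetic vortices \cite{GS}. The reduced equations are read off from the stress tensor, as in \cite{BBH,PR}. Besides standard elliptic theory, we only quote the decay and the nondegeneracy of the single vortex $v_\pm$.

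\medskip

Section \ref{AM} deals with the roots of $A_N$ and their nondegeneracy. Section \ref{Pri} treats the linear problem at one vortex. Theorem \ref{main} is proved in Section \ref{non}.

\section{The Adler-Moser polynomials and the vortex configuration}\label{AM}

Given $a=(a_1,\dots,a_n)\in\C^n$, we set $a_{n+k}=-a_k$, $d_k=1$ and $d_{n+k}=-1$ for $1\leq k\leq n$. The point $a_j$ will carry a vortex of degree $d_j$. When the $2n$ points are distinct, let
\[
\Lambda_a(z)=\frac12+\sum_{j=1}^{2n}\frac{d_j}{z-a_j},\qquad
F_j(a)=\frac12+\sum_{l\neq j}\frac{d_l}{a_j-a_l}.
\]
Then $F_{n+k}=F_k$, and
\begin{equation}\label{res}
\operatorname{Res}_{z=a_j}\Lambda_a^2=2d_jF_j(a).
\end{equation}
We need a nondegenerate zero of the holomorphic map $F=(F_1,\dots,F_n)$. That the polynomials of Adler and Moser \cite{Adler} solve such balancing equations is due to Bartman \cite{Bar}; see also \cite{Cla}.

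Define polynomials $\theta_m$, of degree $m$, by
\[
G(z,\lambda):=e^{z\lambda}\gamma(\lambda)=\sum_{m\geq0}\theta_m(z)\lambda^m,\qquad
\gamma(\lambda)=\Big(\frac{1-2\lambda}{1+2\lambda}\Big)^{1/4}.
\]
Let $A_N$ be the monic multiple of the Wronskian $W(\theta_1,\theta_3,\dots,\theta_{2N-1})$. It has real coefficients and degree $n$. For example, $A_1=z-1$ and $A_2=(z-1)^3+4$. In the notation of \cite{LW}, $A_N$ is $\Theta_N(z-t,K)$ with $t=-\mu/2$, $k_j=-\mu^{2j-1}/2$ and $\mu=-2$. Indeed, for these parameters their generating function sums to $G$.

\subsection{The roots}
Write $D=d/dz$, and let $\mathcal V$ be the complex span of $\theta_1,\theta_3,\dots,\theta_{2N-1}$. Since $DG=\lambda G$, we have $D^2\mathcal V\subset\mathcal V$.

\begin{lemma}\label{simple}
All roots of $A_N$ are simple.
\end{lemma}

\begin{proof}
Let $M=-4zD^3+(z-1)D$. From $\gamma'/\gamma=-1/(1-4\lambda^2)$ we get $MG=(\lambda-4\lambda^3)\partial_\lambda G$. Thus $M\theta_m=m\theta_m-4(m-2)\theta_{m-2}$, with $\theta_{-1}=0$, and $M\mathcal V\subset\mathcal V$.

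Fix $z_0\neq0$. The orders of vanishing at $z_0$ of the nonzero elements of $\mathcal V$ take exactly $N$ values $m_1<\dots<m_N$, and the Wronskian vanishes there to order $\sum_k(m_k-k+1)$. The operator $D^2$ lowers any order $m\geq2$ by exactly $2$, and $M$ lowers any order $m\geq3$ by exactly $3$. Every integer larger than $1$ is a sum of $2$'s and $3$'s, so all of $0,1,\dots,m_N-2$ occur as orders. Hence the orders are $0,\dots,N-2$, followed by $N-1$ or $N$. So $z_0$ is at most a simple root.

Now suppose $A_N(0)=0$. Then the rows of the Wronskian matrix at $0$ are dependent. So there is a polynomial $Q\neq0$ of degree less than $N$ such that $(Q(D)\theta_m)(0)=0$ for $m=1,3,\dots,2N-1$. This says that the odd part of $Q(\lambda)\gamma(\lambda)$ is $O(\lambda^{2N+1})$. The same is then true of
\[
\sqrt{1-4\lambda^2}\,(Q\gamma)^2=(1-2\lambda)Q^2 .
\]
But this is a polynomial of odd degree at most $2N-1$, a contradiction.
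\end{proof}

The next lemma is a case of Crum's theorem \cite{Crum}. Let $p=(p_1,\dots,p_n)$ list the roots of $A_N$, and let $p_{n+k}=-p_k$. As $A_N$ is real, $\{p_{n+1},\dots,p_{2n}\}=\{q_1,\dots,q_n\}$.

\begin{lemma}\label{balance}
The points $p_1,\dots,p_{2n}$ are distinct, and
\begin{equation}\label{square}
\Lambda_p^2=\frac14+\sum_{j=1}^{2n}\frac1{(z-p_j)^2}.
\end{equation}
In particular, $F(p)=0$.
\end{lemma}

\begin{proof}
The monic operator of order $N$ with kernel $\mathcal V$ is
\[
Pf=\frac{W(\theta_1,\dots,\theta_{2N-1},f)}{W(\theta_1,\dots,\theta_{2N-1})}=f^{(N)}-(\ln A_N)'f^{(N-1)}+\cdots.
\]
The operator $(D^2+2(\ln A_N)'')P-PD^2$ has order less than $N$ and annihilates $\mathcal V$, so it is zero. Therefore $\psi=Pe^{-z/2}$ satisfies
\begin{equation}\label{Sch}
\psi''+2(\ln A_N)''\psi=\tfrac14\psi.
\end{equation}
By row operations, $W(\theta_1,\dots,\theta_{2N-1},e^{-z/2})$ is a nonzero constant times $e^{-z/2}$ times the Wronskian of the functions $(1+2D)\theta_{2k-1}$. The identity
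\[
(1+2D)G(z,\lambda)=\sqrt{1-4\lambda^2}\;G(-z,-\lambda)
\]
shows that these functions form a basis of $\{f(-z):f\in\mathcal V\}$. Hence $\psi$ is a nonzero multiple of $e^{-z/2}A_N(-z)/A_N(z)$.

At a common root of $A_N(z)$ and $A_N(-z)$, the function $\psi$ would be holomorphic and nonzero by Lemma \ref{simple}, while $(\ln A_N)''$ has a pole. This contradicts \eqref{Sch}, so the points are distinct. Finally, $\Lambda_p=-\psi'/\psi$, and \eqref{Sch} reads $\Lambda_p^2=\frac14+\Lambda_p'-2(\ln A_N)''$. This is \eqref{square}, and \eqref{res} gives $F(p)=0$.
\end{proof}

\subsection{Nondegeneracy of the configuration}
We use the recursion operator of the modified KdV equation \cite{Olv}. Its compatibility with residue conditions is in the spirit of \cite{AMM,DG}.

\begin{proposition}\label{nondeg}
The matrix $DF(p)$ is invertible.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda_p$. Let $\mathcal K$ be the finite dimensional space of linear combinations $f$ of the functions $(z-p_j)^{-1}$ such that $\Lambda f'$ has no residues. Suppose $DF(p)b=0$ with $b\neq0$, and set
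\[
f_0=\sum_{k=1}^nb_k\Big(\frac1{z-p_k}+\frac1{z+p_k}\Big).
\]
The derivative of $\Lambda_a$ at $a=p$ in the direction $b$ is $-f_0'$. Differentiating \eqref{res}, with the residues written as integrals over fixed small circles, gives $f_0\in\mathcal K$. Note that $f_0$ is odd and nonzero.

For $f\in\mathcal K$, let $H$ be the rational primitive of $\Lambda f'$ that vanishes at infinity, and define
\[
\mathcal Rf=f''+f-4\Lambda H.
\]
We claim that $\mathcal Rf\in\mathcal K$. This function vanishes at infinity, so it suffices to examine it near each $p_j$. Let $t=z-p_j$. Changing the signs of $\Lambda$ and $H$ if necessary, we may assume $d_j=1$. Since $F_j(p)=0$,
\[
\Lambda=t^{-1}+\alpha_1t+\alpha_2t^2+\alpha_3t^3+\cdots.
\]
If $f=c/t+O(1)$, then $\Lambda f'=-c/t^3+O(1)$ and $H=c/(2t^2)+O(1)$. Thus $4\Lambda H=2c/t^3+O(1/t)$, and $\mathcal Rf$ has at most a simple pole. Next,
\begin{gather*}
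\Lambda(\mathcal Rf)'=\Lambda f'+(\Lambda f''-\Lambda'f'-2\Lambda^2H)'+(\Lambda''-2\Lambda^3)f',\\
\Lambda''-2\Lambda^3=-6\alpha_1\Lambda-4\alpha_2+O(t^2).
\end{gather*}
Since $\Lambda f'$ and $f'$ have no residue and $f'=O(t^{-2})$, the function $\Lambda(\mathcal Rf)'$ has no residue either. This proves the claim.

At infinity, \eqref{square} gives $\Lambda=\frac12+2nz^{-2}+O(z^{-3})$. If $f\in\mathcal K$ has leading term $z^{-m}$, then $H=\frac12f+\frac{2nm}{m+2}z^{-m-2}+O(z^{-m-3})$, and hence
\[
\mathcal Rf=\frac{m+1}{m+2}\big(m(m+2)-8n\big)z^{-m-2}+O(z^{-m-3}).
\]
The coefficient is nonzero when $m$ is odd. The odd function $f_0$ vanishes at infinity to some odd order $m$. So $\mathcal R^kf_0$ vanishes there to order exactly $m+2k$, for every $k\geq0$. These functions are linearly independent, which contradicts $\dim\mathcal K<\infty$.
\end{proof}

\section{Preliminaries on the degree one vortex}\label{Pri}

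For $\alpha,\beta\in\C$, let $\ip\alpha\beta=\operatorname{Re}(\bar\alpha\beta)$. Note that $\ip{i\alpha}\beta=-\ip\alpha{i\beta}$ and $\ip\alpha\beta+i\ip{i\alpha}\beta=\bar\alpha\beta$. We write $e_2=(0,1)$ and $(x,y)^\perp=(-y,x)$, and $\|\cdot\|_s$ is the norm of $L^s(\R^2)$.

The vortices $v_\pm$ are smooth, and by \cite{HH} (see also \cite[Section 2.1]{CP})
\begin{equation}\label{decay}
0<1-S^2\leq\frac C{(1+r)^2},\qquad S'\leq\frac C{(1+r)^3},\qquad|\nabla^kv_\pm|\leq\frac C{(1+r)^k}\quad(k=1,2).
\end{equation}
Let $v$ be $v_+$ or $v_-$ multiplied by a constant of modulus one. The linearized Ginzburg-Landau operator at $v$ is
\[
\mathcal L\eta=\Delta\eta+(1-|v|^2)\eta-2\ip v\eta v.
\]

\begin{theorem}[{\cite[Theorem 3.2]{PR}; see also \cite{DFK}}]\label{PRthm}
Every bounded solution of $\mathcal L\eta=0$ in $\R^2$ is a real linear combination of $iv$, $\partial_xv$ and $\partial_yv$.
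\end{theorem}

Let $\Pi=\nabla\Delta^{-1}\dv$ be the projection of vector fields onto gradients. It is bounded on $L^s$ for $1<s<\infty$. It preserves the divergence and annihilates divergence free fields. Its range in $L^{3/2}$ consists of the gradients $\nabla\phi\in L^{3/2}$ with $\phi\in L^6$, and $\|\phi\|_6\leq C\|\nabla\phi\|_{3/2}$. We always choose this primitive $\phi$. Set
\[
Y=L^{3/2}(\R^2;\C)\times\Pi L^{3/2}(\R^2;\R^2),\qquad X=Y\cap W^{2,3/2}.
\]
Elements of $X$ are written $\xi=(w,\nabla\phi)$, and $\|\xi\|$ is the $W^{2,3/2}$ norm. The operator $\Delta-2$ commutes with $\Pi$, so it is an isomorphism from $X$ to $Y$. By the Sobolev embeddings, $\xi$ and $\phi$ are continuous and tend to $0$ at infinity, and
\begin{equation}\label{sob}
\|\phi\|_\infty+\|\xi\|_\infty+\|\xi\|_s+\|\nabla\xi\|_s\leq C\|\xi\|\qquad(3/2\leq s\leq6).
\end{equation}

\begin{lemma}\label{mp}
Let $V$ be bounded, and let $f$ be a real solution of $\Delta f=2|V|^2f$ in $\R^2$. If $f\in L^{3/2}$, or if $f$ is continuous and tends to $0$ at infinity, then $f=0$.
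\end{lemma}

\begin{proof}
In the first case $f\in W^{2,3/2}$ by the equation, so we are in the second case. On $\{f>0\}$ the function $f$ is subharmonic, and it vanishes on the boundary and at infinity. Hence this set is empty. The same applies to $-f$.
\end{proof}

Fix a smooth radial function $\chi\geq0$, not identically zero and supported in the unit disk. Define the vector field $\zeta(z)=\chi(z)(x,y)$. Since $\ip v{\nabla v}=SS'\,(x,y)/r$, there is a constant $\kappa>0$ such that
\begin{equation}\label{kappa}
\int\zeta_k\ip v{\partial_lv}=\kappa\delta_{kl}\qquad(k,l=1,2).
\end{equation}

\begin{lemma}\label{one}
For $(w,\nabla\phi)\in X$, let $\eta=w+i\phi v$, $g=\Delta\phi+2\ip{iv}w$ and $c=\int\zeta\ip vw\in\R^2$. If
\[
\mathcal L\eta=(c\cdot\zeta+ig)v,\qquad\Delta g=2\ip{iv}{\mathcal L\eta},
\]
then $w=0$ and $\phi=0$.
\end{lemma}

\begin{proof}
The two equations give $\Delta g=2|v|^2g$, so $g=0$ by Lemma \ref{mp}. Test $\mathcal L\eta=(c\cdot\zeta)v$ against $\partial_lv$, cut off at distance $\rho$ from the origin. Since $\mathcal L\partial_lv=0$ and $\eta$ is bounded, \eqref{decay} shows that the left side is $O(1/\rho)$. By \eqref{kappa}, $c=0$.

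Now $\mathcal L\eta=0$ and $\eta\to0$ at infinity, so Theorem \ref{PRthm} gives $\eta=b\cdot\nabla v$ with $b\in\R^2$. Then $\kappa b=\int\zeta\ip v\eta=c=0$. Thus $w=-i\phi v$, and $g=0$ becomes $\Delta\phi=2|v|^2\phi$. By Lemma \ref{mp}, $\phi=0$.
\end{proof}

\section{Construction of the traveling waves}\label{non}

Throughout this section $\ep$ is small and $a\in\C^n$ satisfies $|a-p|\leq\ep$. All constants are independent of $\ep$ and $a$. Fix $\delta>0$ such that $|a_j-a_l|\geq3\delta$ for $j\neq l$.

\subsection{The approximate solution and its error}
Let $z_j=a_j/\ep$ and $r_j=|z-z_j|$. From now on, $r=\min_jr_j$. Put $u_j=v_\pm(z-z_j)$, with the sign of $d_j$, and
\[
u=\prod_{j=1}^{2n}u_j,\qquad B=\sum_{j=1}^{2n}d_j\frac{(z-z_j)^\perp}{r_j^2}.
\]
The field $B$ is the gradient of the phase of $u$. We have $u(-z)=\overline{u(z)}$, and $u\to1$ at infinity. By \eqref{decay},
\begin{equation}\label{ubound}
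0\leq1-|u|^2\leq\frac C{(1+r)^2},\qquad\big|\nabla|u|\big|\leq\frac C{(1+r)^3},\qquad|\nabla u|\leq\frac C{1+r}.
\end{equation}
For any function $U$, define the currents
\[
J(U)=\ip{iU}{\nabla U},\qquad J_\ep(U)=J(U)+\tfrac\ep2(|U|^2-1)e_2.
\]
They satisfy the conservation law
\begin{equation}\label{cons}
\dv J_\ep(U)=\ip{iU}{E(U)}.
\end{equation}
Let $J^0=\sum_jJ(u_j)=\sum_jd_j|u_j|^2(z-z_j)^\perp/r_j^2$.

\begin{lemma}\label{error}
We have $J^0\in L^{3/2}$, $\Pi J^0=0$ and $|J(u)-J^0|\leq C\ep(1+r)^{-2}$. Moreover,
\[
\|E(u)\|_{3/2}+\|\Pi J_\ep(u)\|_{3/2}\leq C\ep^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $\omega=(1+r)^{-1}(\ep^{-1}+r)^{-1}$. For $j\neq l$ we have $\max(r_j,r_l)\geq\max(r,\delta/\ep)$, so
\[
(1+r_j)^{-1}(1+r_l)^{-1}\leq C\omega.
\]
Pairing vortices of opposite degrees gives $|B|\leq C\ep^{-1}r^{-2}$. Hence $\ep|\nabla u|\leq C\omega$ for $r\geq1/\ep$, and the same bound holds for $r\leq1/\ep$ by \eqref{ubound}. Each $u_j$ solves the Ginzburg-Landau equation, so
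\[
|E(u)|\leq\ep|\nabla u|+\sum_{j\neq l}\Big(|\nabla u_j||\nabla u_l|+(1-|u_j|^2)(1-|u_l|^2)\Big)\leq C\omega.
\]
Also $\int\omega^{3/2}\leq C\int_0^\infty s^{-1/2}(\ep^{-1}+s)^{-3/2}\,ds\leq C\ep$. This proves the bound on $E(u)$.

The field $J^0$ is smooth, divergence free and $O(|z|^{-2})$ at infinity. So $J^0\in L^{3/2}$ and $\Pi J^0=0$. Finally,
\[
|J(u)-J^0|=\Big|\sum_j\Big(\prod_{l\neq j}|u_l|^2-1\Big)J(u_j)\Big|\leq\frac{C\omega}{1+r}\leq\frac{C\ep}{(1+r)^2}.
\]
With \eqref{ubound}, this gives $\|\Pi J_\ep(u)\|_{3/2}=\|\Pi(J_\ep(u)-J^0)\|_{3/2}\leq C\ep$.
\end{proof}

\subsection{The gauge-fixed system}
For $\xi=(w,\nabla\phi)\in X$, set
\begin{gather*}
V=u+w,\qquad U=e^{i\phi}V,\qquad g=\Delta\phi+2\ip{iu}w,\\
c_j=\int\zeta(z-z_j)\ip uw\in\R^2,\qquad h=\sum_{j=1}^{2n}c_j\cdot\zeta(z-z_j).
\end{gather*}
The real potential $h$ pins the vortices, and will be removed at the end by the choice of $a$. Define $\mathcal F=(\mathcal F_1,\mathcal F_2)$ by
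\[
\mathcal F_1(\xi)=e^{-i\phi}\big(E(U)-(h+ig)U\big),\qquad\mathcal F_2(\xi)=\nabla g-2\Pi J_\ep(U).
\]
Explicitly,
\begin{align*}
\mathcal F_1&=\Delta V+2i\nabla\phi\cdot\nabla V+i\ep\partial_yV+\big(1-|V|^2-|\nabla\phi|^2-\ep\partial_y\phi-2i\ip{iu}w-h\big)V,\\
\mathcal F_2&=\Delta\nabla\phi+2\Pi\Big(\nabla\ip{iu}w-J(V)-|V|^2\nabla\phi-\tfrac\ep2(|V|^2-1)e_2\Big).
\end{align*}
Expanding in powers of $\xi$, we find
\[
\mathcal F(\xi)=\mathcal F(0)+L\xi+\mathcal N(\xi),\qquad L=\Delta-2+K,
\]
where $\mathcal F(0)=(E(u),-2\Pi J_\ep(u))$ and
\begin{equation}\label{K}
K\xi=\Big(3(1-|u|^2)w+2i\nabla\phi\cdot\nabla u-hu,\ \ \Pi\big[2(1-|u|^2)\nabla\phi+4\ip{i\nabla u}w\big]\Big).
\end{equation}
Apart from the projection $\Pi$, each term of $\mathcal N$ is a bounded coefficient times a product of factors taken from $w$, $\bar w$, $\nabla\phi$, $h$ and $\nabla w$, with $\nabla w$ occurring at most once. Either there are at least two such factors, or there is one and the coefficient is $O(\ep)$. Hence $\mathcal F$ maps $X$ to $Y$, $\mathcal N(0)=0$, and by \eqref{sob}
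\begin{equation}\label{N}
\|\mathcal N(\xi)-\mathcal N(\xi')\|_{3/2}\leq C(\ep+\|\xi\|+\|\xi'\|)\|\xi-\xi'\|\qquad\text{if }\|\xi\|,\|\xi'\|\leq1.
\end{equation}

\begin{lemma}\label{equiv}
$\mathcal F(\xi)=0$ if and only if $g=0$ and $E(U)=hU$. In that case $\Pi J_\ep(U)=0$.
\end{lemma}

\begin{proof}
If $\mathcal F(\xi)=0$, then $\Delta g=2\dv J_\ep(U)=2|U|^2g$ by \eqref{cons}. So $g=0$ by Lemma \ref{mp}, and $E(U)=hU$. Conversely, $E(U)=hU$ gives $\dv J_\ep(U)=0$, hence $\Pi J_\ep(U)=0$. If also $g=0$, then $\mathcal F(\xi)=0$.
\end{proof}

\begin{proposition}\label{linear}
For small $\ep$, the operator $L:X\to Y$ is invertible and $\|L^{-1}\|\leq C$.
\end{proposition}

\begin{proof}
By \eqref{ubound} and \eqref{K},
\begin{equation}\label{Kbound}
\|K\xi\|_{3/2}\leq C\|(1+r)^{-1}\xi\|_{3/2}.
\end{equation}
So $K$ is compact, and $L$ is Fredholm of index zero. It suffices to prove $\|\xi\|\leq C\|L\xi\|_{3/2}$.

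Suppose that, along a sequence with $\ep\to0$, we have $\|\xi\|=1$ and $\|L\xi\|_{3/2}\to0$. Since $\Delta-2$ is invertible, the right side of \eqref{Kbound} stays away from zero. The region $r>\rho$ contributes at most $C/\rho$ to it. So, along a subsequence, there are fixed $j$ and $\rho$ such that the $L^{3/2}$ norm of $\xi$ on $\{r_j<\rho\}$ stays away from zero.

Translate $z_j$ to the origin and pass to a further subsequence. Then $\xi$ converges, weakly in $X$ and locally uniformly, to a nonzero limit, still denoted by $(w,\nabla\phi)$. Also $u$ converges in $C^1_{\rm loc}$ to a vortex $v$ as in Section \ref{Pri}. The operator $\Pi$ is weakly continuous and commutes with translations. Hence the limit is annihilated by $\Delta-2+K$, with $u$ replaced by $v$ and $h$ by $c\cdot\zeta$, where $c=\int\zeta\ip vw$.

Define $\eta$ and $g$ as in Lemma \ref{one}. We have
\[
\mathcal Lw=\Delta w+(1-3|v|^2)w+2i\ip{iv}wv,\qquad\mathcal L(i\phi v)=iv\Delta\phi+2i\nabla\phi\cdot\nabla v,
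\]
so the first limit equation is $\mathcal L\eta=(c\cdot\zeta+ig)v$. The second is $\nabla g=2\Pi\dot J$, where
\[
\dot J=\ip{iv}{\nabla w}+\ip{iw}{\nabla v}+|v|^2\nabla\phi=\ip{iv}{\nabla\eta}+\ip{i\eta}{\nabla v}.
\]
Since $\dv\dot J=\ip{iv}{\Delta\eta}+\ip{i\eta}{\Delta v}=\ip{iv}{\mathcal L\eta}$, Lemma \ref{one} applies. So the limit is zero, a contradiction.
\end{proof}

\begin{proposition}\label{fixed}
For small $\ep$ there is $\xi\in X$, depending continuously on $a$, such that
\[
\|\xi\|\leq C\ep^{2/3},\qquad E(U)=hU,\qquad\Pi J_\ep(U)=0,\qquad c_{n+k}=-c_k\quad(1\leq k\leq n).
\]
The function $U$ is smooth.
\end{proposition}

\begin{proof}
By Lemma \ref{error}, \eqref{N} and Proposition \ref{linear}, the map $\xi\mapsto-L^{-1}(\mathcal F(0)+\mathcal N(\xi))$ is a contraction of a ball $\|\xi\|\leq C\ep^{2/3}$, uniformly in $a$. For fixed $\ep$, the coefficients of $L$ and $\mathcal N$ depend continuously on $a$ in $L^\infty$, and $\mathcal F(0)$ does so in $L^{3/2}$ by dominated convergence. So the fixed point is continuous in $a$. Lemma \ref{equiv} gives the two equations, and $U$ is smooth by elliptic regularity.

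Replace $w(z)$ and $\phi(z)$ by $\overline{w(-z)}$ and $-\phi(-z)$. This preserves $\|\xi\|$. It turns $U$, $E(U)$, $g$, $h$ into $\overline{U(-z)}$, $\overline{E(U)(-z)}$, $-g(-z)$, $h(-z)$, and it turns $c_k$ into $-c_{n+k}$. By Lemma \ref{equiv} we obtain another zero of $\mathcal F$ in the same ball. Uniqueness gives $c_{n+k}=-c_k$.
\end{proof}

\subsection{The reduced problem}
Let $U$ be given by Proposition \ref{fixed}. The force on the $j$-th vortex is
\[
I_j=\int_{r_j<1}h\ip U{\nabla U}\in\R^2=\C.
\]
It is continuous in $a$. On $\{r_j<1\}$ we have $\ip U{\nabla U}=\ip V{\nabla V}=\ip{u_j}{\nabla u_j}+o(1)$ in $L^1$. By \eqref{kappa}, $I_j=(\kappa\operatorname{Id}+o(1))c_j$. Thus $I_j=0$ implies $c_j=0$.

We compute $I_j$ on the annulus $\Omega=\{\delta/\ep<r_j<2\delta/\ep\}$. There $r\geq\delta/\ep$ and $|B|\leq C\ep$, and the area is $|\Omega|\leq C\ep^{-2}$.

\begin{lemma}\label{annulus}
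The current $J=J(U)$ satisfies
\begin{gather}
\big\|1-|U|^2\big\|_{H^1(\Omega)}+\|J-B\|_{L^2(\Omega)}+\|J-B\|_{L^4(\Omega)}\leq C\ep^{2/3},\label{a1}\\
\|J-B\|_{L^1(\Omega)}\leq C\ep^{1/3}.\label{a2}
\end{gather}
\end{lemma}

\begin{proof}
On $\Omega$, both $1-|u|^2$ and its gradient are $O(\ep^2)$, while $J(u)$ and $J^0$ equal $B+O(\ep^3)$. Since $|U|=|u+w|$ and $|J-J(u)|\leq C(|\xi|+|\nabla w|)$, estimate \eqref{a1} follows from \eqref{sob}.

For \eqref{a2}, write $J-J^0=\nabla(\phi+\ip{iu}w)+R$ in $\R^2$, where
\[
R=J(u)-J^0+\ip{iw}{2\nabla u+\nabla w}+(|V|^2-1)\nabla\phi.
\]
By Lemma \ref{error} and \eqref{ubound},
\[
|R|\leq C\ep(1+r)^{-2}+C\big((1+r)^{-1}+|w|\big)\big(|\xi|+|\nabla w|\big).
\]
The function $(1+r)^{-1}+|w|$ is bounded in $L^6$, so $\|R\|_{6/5}\leq C\ep^{2/3}$ by H\"older's inequality. Since $\Pi J^0=\Pi J_\ep(U)=0$, we have
\[
J-J^0=(1-\Pi)R+\tfrac\ep2\Pi\big((1-|U|^2)e_2\big).
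\]
The first term is $O(\ep^{2/3})$ in $L^{6/5}$, and the second is $O(\ep)$ in $L^{3/2}$. Therefore
\[
\|J-J^0\|_{L^1(\Omega)}\leq C|\Omega|^{1/6}\ep^{2/3}+C|\Omega|^{1/3}\ep\leq C\ep^{1/3}.\qedhere
\]
\end{proof}

\begin{proposition}\label{force}
$I_j=-2\pi\ep d_j\overline{F_j(a)}+O(\ep^{7/3})$.
\end{proposition}

\begin{proof}
The stress tensor
\[
T_{kl}=\ip{\partial_kU}{\partial_lU}+\tfrac\ep2J_k\delta_{l2}-\delta_{kl}\Big(\tfrac12|\nabla U|^2+\tfrac\ep2J_2+\tfrac14(1-|U|^2)^2\Big)
\]
satisfies $\sum_l\partial_lT_{kl}=\ip{E(U)}{\partial_kU}=h\ip U{\partial_kU}$. Take a cutoff $\varphi$ that equals $1$ for $r_j\leq\delta/\ep$ and $0$ for $r_j\geq2\delta/\ep$, with $|\nabla\varphi|\leq C\ep$. Then $I_j=-\int_\Omega T\nabla\varphi$.

For a vector $Z$, let $T^0(Z)=Z\otimes(Z+\frac\ep2e_2)-\frac12(|Z|^2+\ep Z_2)\operatorname{Id}$. On $\Omega$ we have $|U|\geq1/2$ and $\ip{\partial_kU}{\partial_lU}=\partial_k|U|\,\partial_l|U|+J_kJ_l/|U|^2$. Hence
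\begin{align*}
|T-T^0(J)|&\leq C\Big(\big|\nabla|U|^2\big|^2+(1-|U|^2)^2+|J|^4\Big),\\
|T^0(J)-T^0(B)|&\leq C\big(\ep|J-B|+|J-B|^2\big).
\end{align*}
Lemma \ref{annulus} gives $\|T-T^0(B)\|_{L^1(\Omega)}\leq C\ep^{4/3}$, so
\[
I_j=-\int_\Omega T^0(B)\nabla\varphi+O(\ep^{7/3}).
\]

Away from the vortices, $B$ is locally the gradient of a harmonic function, so $T^0(B)$ is divergence free. Therefore $-\int_\Omega T^0(B)\nabla\varphi$ is the flux of $T^0(B)$ through any small circle around $z_j$. Let $\nu$ be the outer normal and $\tau=\nu^\perp$. In complex notation $B+\frac\ep2e_2=i\ep\overline{\Lambda_a(\ep z)}$. So, as $r_j\to0$,
\[
B+\tfrac\ep2e_2=\frac{d_j}{r_j}\tau+b+O(r_j),\qquad b=i\ep\overline{F_j(a)}.
\]
It follows that
\[
T^0(B)\nu=-\frac\nu{2r_j^2}+\frac{d_j}{r_j}\big((b\cdot\nu)\tau-(b\cdot\tau)\nu\big)+O(1)=-\frac\nu{2r_j^2}+\frac{d_j}{r_j}b^\perp+O(1).
\]
Letting the radius tend to zero, we find that the flux is $2\pi d_jb^\perp=-2\pi\ep d_j\overline{F_j(a)}$.
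\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $2n$ points are distinct by Lemma \ref{balance}. On the ball $|a-p|\leq\ep$, consider the continuous map $\Psi(a)=-(2\pi\ep)^{-1}(\bar I_1,\dots,\bar I_n)$. By Proposition \ref{force} and $F(p)=0$,
\[
\Psi(a)=F(a)+O(\ep^{4/3})=DF(p)(a-p)+O(\ep^{4/3}).
\]
By Proposition \ref{nondeg}, the map $a\mapsto a-DF(p)^{-1}\Psi(a)$ is defined, and it sends this ball into the smaller ball $|a-p|\leq C\ep^{4/3}$. Brouwer's theorem gives a fixed point $a$. There $I_1=\dots=I_n=0$, so all the $c_j$ vanish and $h=0$. Thus $U_\ep:=U$ solves \eqref{TW}.

By \eqref{sob} and the decay of $u$, the function $U_\ep$ tends to $1$ at infinity, has finite energy, and satisfies $\|U_\ep-u\|_\infty\leq C\ep^{2/3}$. Finally, $|z_j-\ep^{-1}p_j|\leq C\ep^{1/3}$ and $\nabla v_\pm$ is bounded. So $u$ differs from the product in the theorem by at most $C\ep^{1/3}$.
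\end{proof}

\end{document}
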